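\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Unbounded Availability with Constant Disk I/O\\ and Rate Close to One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
A storage code has availability $t$ if every node can be repaired from each of $t$ disjoint sets of other nodes. When a repair reads $r$ whole nodes, the rate is at most $(t+1)^{-1/r}$, so high availability forces either a vanishing rate or a growing disk I/O.

We show that this conflict disappears when a repair may read parts of nodes. For all integers $r\ge5$ and $t\ge2$, and over every finite field, we construct explicit array codes of rate greater than $1-2/\sqrt r$ in which every node has $t$ disjoint repair sets and each repair reads at most $r$ times the size of one node. The rate bound does not depend on $t$. The helpers perform no computation, the length and the node size are quasi-polynomial in $t$, and the minimum distance can be brought within $2n/\sqrt r$ of the Singleton bound. In contrast, even for $t=1$ the rate cannot exceed about $1-1/(2r)$. We also construct codes of length $n$ and rate close to $1$ with availability $n^{1-\beta}$ and polylogarithmic disk I/O, for every $\beta>0$.
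\end{abstract}

\section{Introduction}

The repair of a failed node in a distributed storage system is often limited by the amount of data that must be read from the surviving disks. Codes with locality $r$ \cite{GHSY} keep this amount at $r$ times the size of a node. Wang and Zhang \cite{WZ} asked that this low disk I/O survive further failures, and to this end required $t$ pairwise disjoint repair sets for a coordinate. They called the property $(r,\delta)_c$-locality, with $\delta=t+1$. The number $t$ is now known as the \emph{availability} \cite{RPDV}, since it also counts the users who can read one block in parallel from different servers.

Availability is expensive. Tamo, Barg and Frolov \cite[Theorem A and its corollary]{TBF} proved that if every coordinate of a code of length $n$ and dimension $k$, over any alphabet, has $t$ disjoint repair sets of size at most $r$, then
\begin{equation}\label{eq:tbf}
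\frac kn\le (t+1)^{-1/r}.
\end{equation}
Hence at a fixed rate $r$ must grow at least like $\log t$, and the known constructions need much more. However, (\ref{eq:tbf}) counts the nodes that are contacted. This number equals the disk I/O only if nodes are read in full. It is therefore natural to ask whether availability has to cost any disk I/O at all. The next example suggests where to look.

\begin{example}\label{ex:zigzag}
Let $K=rt+1$, and let $e_1,\dots,e_K$ be the unit vectors of $\Z_t^K$. Consider the arrays $Y(g,a)$, with rows $1\le g\le K$ and columns $a\in\Z_t^K$, that satisfy
\begin{equation*}
\sum_{g=1}^K Y(g,a+ue_g)=0\qquad\text{for all }a\in\Z_t^K,\ u\in\Z_t .
\end{equation*}
These are parity checks of the kind used in zigzag codes \cite{TWB,YB}, and the rate is greater than $1-1/r$. Fix a row $g$ and a value $s\in\Z_t$, and take the checks with $a_g=s$. Their terms in row $g$ run through the whole row. All their other terms lie in columns with $a_g=s$. Therefore:
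\begin{itemize}
\item[(1)] Row $g$ is determined by each of $t$ disjoint sets of columns.
\item[(2)] Each of these recoveries reads only $(K-1)/t=r$ times the size of a row.
\end{itemize}
\end{example}

This is not yet a code with availability. If the rows are the nodes, as is usual, then all $t$ recoveries contact the same nodes. If the columns are the nodes, then the recoveries use disjoint sets of nodes, but what they recover is not a node. We will build a code in which every node is made of columns when it helps, and is a sum of rows when it is repaired.

\subsection{Our Results}
We consider array codes, in which every node stores $\alpha$ symbols, and we say that a repair has \emph{access} $r$ if it reads at most $r\alpha$ stored symbols. The repair sets must still be disjoint as sets of nodes. For $\alpha=1$ this is exactly the notion of \cite{WZ}.

Our main result (Theorem \ref{thm:main}) gives, for all $r\ge5$ and $t\ge 2$, explicit codes in which every node has availability $t$ with access $r$, and
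\begin{equation}\label{eq:main}
\frac kn>1-\frac{2}{\sqrt r}.
\end{equation}
Thus any fixed rate below $1$ is compatible with arbitrarily large availability at constant disk I/O. The codes exist over every finite field, and their length and node size are at most $\exp((\log t)^{5+o(1)})$ for fixed $r$. They have subcodes with the same repair properties and any prescribed minimum distance $d\le(1-2/\sqrt r)n$ such that $n\le d+k-1+2n/\sqrt r$. Table \ref{tab} compares (\ref{eq:main}) with earlier results.

\begin{table}[ht]
\centering
\caption{Access for availability $t$ at a fixed rate $1-\varepsilon$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
 & access $r$\\ \hline
lower bound when whole nodes are read \cite{TBF} & $\Omega(\varepsilon^{-1}\log t)$\\ \hline
codes of rate $r/(r+t)$ \cite{WZL} & $O(t/\varepsilon)$\\ \hline
locally correctable codes \cite{KMRS} & $\exp(O(\sqrt{\log t\log\log t}))$\\ \hline
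array codes of Theorem \ref{thm:main} & $\lceil 4/\varepsilon^2\rceil$\\ \hline
lower bound for array codes (Theorem \ref{thm:lower}) & $\Omega(1/\varepsilon)$\\ \hline
\end{tabular}
\end{table}

Our second construction (Theorem \ref{thm:linear}) makes the availability almost as large as the length. For all $\varepsilon,\beta\in(0,1)$ it gives rate $1-\varepsilon$, availability $n^{1-\beta}$, repair sets of at most $n^\beta$ nodes, and access polylogarithmic in $n$.

These results concern the amount of data read. They do not reduce the number of nodes contacted, which must grow with $t$ by (\ref{eq:tbf}), and the nodes in our codes are large. We also do not close the gap between $1/\varepsilon$ and $1/\varepsilon^2$ in Table \ref{tab}.

\subsection{Related Works}
For linear codes whose information symbols have availability $t$, Wang and Zhang \cite{WZ} proved
\begin{equation}\label{eq:wz}
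n\ge d+k-2+\Big\lceil\frac{t(k-1)+1}{t(r-1)+1}\Big\rceil ,
\end{equation}
and showed that equality is attainable when $n\ge k(rt+1)$. See also \cite{RPDV}. For large $t$ the rate problem is essentially that of locally correctable codes. There the logarithmic lower bound goes back to Katz and Trevisan \cite{KT}, and the high-rate constructions include multiplicity codes \cite{KSY} and the codes of \cite{KMRS}.

Regenerating codes \cite{DGWWR} read or transmit parts of nodes, but their repair sets are large enough to recover the whole file, which allows at most $n/k$ disjoint ones. Sahraei and Gastpar \cite{SG} studied repair bandwidth together with availability and asked for the general trade-off. Their systems also have rate at most $1/(t+1)$. Codes with local regeneration \cite{KPLK} combine small bandwidth with small repair sets, but place each node in a single local group.

Blocki and Zhang \cite{BZ1,BZ2} studied the amortized cost of decoding many message symbols at once. They obtained constant rate and constant amortized cost under cryptographic assumptions or shared randomness, and unconditionally for relaxed decoders. Their decoders recover message symbols, and they do not ask for disjoint sets of storage nodes.

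Several ingredients of our constructions are known. The checks of Example \ref{ex:zigzag} come from zigzag and permutation codes \cite{TWB,CHL,YB}, where the choice among the values $s$ is implicit. Single parity checks spread over many small groups of nodes are the basis of layered regenerating codes \cite{TSAVK}. The sets with small intersections in the Appendix are those of Nisan and Wigderson \cite{NW}, and Section \ref{sec:linear} starts from the line decoder of \cite{KSY}. What we add is the way of combining the two kinds of checks, which makes the recoveries node-disjoint for all nodes simultaneously, and an approximate form of the zigzag shifts, which keeps the length quasi-polynomial.

\subsection{Organization}
Section \ref{sec:def} gives the definition and a lower bound on the length. Section \ref{sec:main} constructs the codes with constant access and compares them with (\ref{eq:tbf}) and (\ref{eq:wz}). Section \ref{sec:linear} constructs the codes with almost linear availability, and Section \ref{sec:concl} lists open questions.

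\section{Definition and Lower Bound}\label{sec:def}

Write $[n]=\{1,\dots,n\}$. An $[n,k;\alpha]_q$ array code is an $\F_q$-linear subspace $\mathcal C\subseteq(\F_q^\alpha)^n$ of dimension $k\alpha$, where $k$ need not be an integer. Node $i$ stores the symbols $c_{i,1},\dots,c_{i,\alpha}$ of a codeword $c$. The rate is $k/n$, and the minimum distance $d$ is the least number of nonzero nodes in a nonzero codeword.

\begin{definition}\label{def:avail}
Node $i$ has availability $t$ with access $r$ if there are pairwise disjoint sets $R_1,\dots,R_t\subseteq[n]\setminus\{i\}$, called repair sets, and sets of symbols $Q_s\subseteq R_s\times[\alpha]$ such that for every $s\in[t]$,
\begin{itemize}
\item[(1)] $|Q_s|\le r\alpha$, and
\item[(2)] every symbol of node $i$ is a fixed linear combination of the symbols in $Q_s$.
\end{itemize}
The code has availability $t$ with access $r$ if every node does.
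\end{definition}

The helpers send stored symbols without processing them, so $r\alpha$ bounds both the disk I/O and the repair bandwidth. If at most $t$ nodes fail, then each of them has an intact repair set. Every subcode inherits the property.

A repair contacts at most $r\alpha$ nodes. Applying (\ref{eq:tbf}) over the alphabet $\F_q^\alpha$ gives $r\alpha\ge\ln(t+1)/\ln(n/k)$, so at fixed access and rate the node size has to grow with $t$. Whatever the node size, the following version of the cut-set bound \cite{DGWWR} holds.

\begin{theorem}\label{thm:lower}
If an $[n,k;\alpha]_q$ code with $n\ge 2$ has availability $t\ge1$ with access $r\ge1$, then
\begin{equation*}
n\ge k+\frac{n-1}{2r}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Fix one set $Q(i)$ as in Definition \ref{def:avail} for each node $i$, and list the nodes in a uniformly random order $i_1,\dots,i_n$. View the symbols as linear forms on $\mathcal C$, and let $\rho_j$ be the increase in rank when node $i_j$ is added to $i_1,\dots,i_{j-1}$. Then $\sum_j\rho_j=k\alpha$ and $\rho_j\le\alpha$.

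Moreover, $\rho_j$ is at most the number of symbols of $Q(i_j)$ stored in the nodes $i_{j+1},\dots,i_n$. Given $i_j$, any other node is among these with probability $(n-j)/(n-1)$. Hence $\mathbb E\rho_j\le r\alpha(n-j)/(n-1)$. With $x^+=\max\{x,0\}$ we obtain
\begin{equation*}
n-k\ge\sum_{x=0}^{n-1}\Big(1-\frac{rx}{n-1}\Big)^+\ge\int_0^n\Big(1-\frac{rx}{n-1}\Big)^+dx=\frac{n-1}{2r}.
\end{equation*}
\end{IEEEproof}

\section{Codes with Constant Access}\label{sec:main}

In this section we show that the rate can tend to $1$ with $r$, uniformly in $t$.

\begin{theorem}\label{thm:main}
For all integers $r\ge5$, $t\ge2$ and every prime power $q$, there is an explicit $[n,k;\alpha]_q$ code that has availability $t$ with access $r$ and satisfies $k/n>1-2/\sqrt r$. For fixed $r$, both $\log n$ and $\log\alpha$ are at most $(\log t)^{5+o(1)}$.
\end{theorem}

We first isolate the properties of Example \ref{ex:zigzag} that are needed. There the set of columns read for one row is invariant under the shifts of all other rows. It is enough that these shifts enlarge it only slightly.

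\begin{definition}\label{def:shift}
A $(K,D,t,\eta)$ shift system consists of a finite abelian group $A$, elements $w_{g,u}\in A$, and subsets $S_{g,s},T_{g,s}\subseteq A$, where $g\in[K]$, $u\in[D]$ and $s\in[t]$, such that for all $g$ and $s$,
\begin{itemize}
\item[(S1)] the $D$ translates $S_{g,s}+w_{g,u}$, $u\in[D]$, partition $A$;
\item[(S2)] $S_{g,s}+w_{g',u}\subseteq T_{g,s}$ for all $g'\ne g$ and all $u\in[D]$;
\item[(S3)] $|T_{g,s}|\le(1+\eta)|A|/D$;
\item[(S4)] $T_{g,1},\dots,T_{g,t}$ are pairwise disjoint.
\end{itemize}
\end{definition}

Example \ref{ex:zigzag} is a $(K,t,t,0)$ shift system with $A=\Z_t^K$, $w_{g,u}=ue_g$ and $S_{g,s}=T_{g,s}=\{a:a_g=s\}$. Its group is exponentially large in $K$. Proposition \ref{prop:shift} in the Appendix shows that for $K\ge2$, $c\ge1$ and $0<\eta\le1$ there is an explicit $(K,4^c,2^c,\eta)$ shift system with
\begin{equation}\label{eq:size}
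|A|=(4p)^{cp^2},\qquad\text{where}\quad \frac{6c\lceil\log_2K\rceil}{\eta}\le p\le\frac{12c\lceil\log_2K\rceil}{\eta}.
\end{equation}

\begin{lemma}\label{lem:row}
Given a shift system, let $Y:[K]\times A\to\F_q$ satisfy
\begin{equation}\label{eq:row}
\sum_{g=1}^K Y(g,a+w_{g,u})=0\qquad\text{for all }a\in A,\ u\in[D].
\end{equation}
Then for all $g$ and $s$, every entry of the row $Y(g,\cdot)$ is a fixed linear combination of the entries $Y(g',a)$ with $g'\ne g$ and $a\in T_{g,s}$.
\end{lemma}

\begin{IEEEproof}
By (S1), any column can be written as $a+w_{g,u}$ with $a\in S_{g,s}$. By (\ref{eq:row}),
\begin{equation*}
Y(g,a+w_{g,u})=-\sum_{g'\ne g}Y(g',a+w_{g',u}).
\end{equation*}
By (S2), all columns on the right belong to $T_{g,s}$.
\end{IEEEproof}

We now define the code. Fix a $(K,D,t,\eta)$ shift system and an integer $b\ge2$. The symbols of a codeword are
\begin{equation*}
X_j(g,\ba),\qquad j\in[b],\quad g\in[K],\quad \ba=(a_1,\dots,a_b)\in A^b .
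\end{equation*}
The nodes are the triples $(j,g,a)\in[b]\times[K]\times A$, and the symbol $X_j(g,\ba)$ is stored in node $(j,g,a_j)$. Thus
\begin{equation}\label{eq:nalpha}
n=bK|A|,\qquad\alpha=|A|^{b-1}.
\end{equation}
For $w\in A$, let $w^{(j)}\in A^b$ have $w$ in position $j$ and $0$ elsewhere. The code $\mathcal C$ is defined by the two families of checks
\begin{align}
\sum_{j=1}^b X_j(g,\ba)&=0&&\text{for all }g\in[K],\ \ba\in A^b,\label{eq:A}\\
\sum_{g=1}^K X_j\big(g,\ba+w_{g,u}^{(j)}\big)&=0&&\text{for all }j\in[b],\ u\in[D],\ \ba\in A^b.\label{eq:B}
\end{align}
The checks (\ref{eq:B}) say that $X_j$, as a function of $g$ and $a_j$ with the other coordinates of $\ba$ fixed, is an array satisfying (\ref{eq:row}). The column index $a_j$ of this array is part of the name of the node that stores the entry. The checks (\ref{eq:A}) express the content of a node through entire rows of such arrays.

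\begin{proposition}\label{prop:code}
The code $\mathcal C$ has rate at least $1-1/b-D/K$, and it has availability $t$ with access $(1+\eta)(b-1)(K-1)/D$.
\end{proposition}

\begin{IEEEproof}
There are $bK|A|^b$ symbols, $K|A|^b$ checks (\ref{eq:A}) and $bD|A|^b$ checks (\ref{eq:B}). This gives the rate.

Fix a node $(l,g,z)$. It stores the symbols $X_l(g,\ba)$ with $a_l=z$. For $s\in[t]$ let
\begin{equation*}
R_s=\{(j,g',a): j\ne l,\ g'\ne g,\ a\in T_{g,s}\}.
\end{equation*}
These sets do not contain $(l,g,z)$, and they are pairwise disjoint by (S4). Let $Q_s$ consist of the symbols
\begin{equation*}
X_j(g',\ba)\qquad\text{with}\quad j\ne l,\quad g'\ne g,\quad a_j\in T_{g,s},\quad a_l=z .
\end{equation*}
Such a symbol is stored in the node $(j,g',a_j)\in R_s$. By (S3),
\begin{equation*}
|Q_s|=(b-1)(K-1)\,|T_{g,s}|\,|A|^{b-2}\le\frac{(1+\eta)(b-1)(K-1)}{D}\,\alpha .
\end{equation*}

It remains to recover the node from $Q_s$. Fix $j\ne l$, put $a_l=z$, and fix all coordinates $a_i$ with $i\notin\{j,l\}$. By (\ref{eq:B}), the array $Y(g',a_j)=X_j(g',\ba)$ satisfies (\ref{eq:row}). Its entries with $g'\ne g$ and $a_j\in T_{g,s}$ belong to $Q_s$, so Lemma \ref{lem:row} yields its row $g$. Letting the fixed coordinates and $j$ vary, we obtain $X_j(g,\ba)$ for every $j\ne l$ and every $\ba$ with $a_l=z$. Finally, (\ref{eq:A}) gives
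\begin{equation*}
X_l(g,\ba)=-\sum_{j\ne l}X_j(g,\ba)
\end{equation*}
for all these $\ba$.
\end{IEEEproof}

The rate and the access depend on $K$ and $D$ essentially only through the ratio $K/D$. We can therefore raise $D$, and with it $t$, while keeping both under control.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $c=\lceil\log_2t\rceil$ and $D=4^c$. For $b\ge2$ and $0<\eta\le1$ with $(1+\eta)(b-1)\le r$, put
\begin{equation*}
K=\Big\lfloor\frac{rD}{(1+\eta)(b-1)}\Big\rfloor+1\ \ge2 .
\end{equation*}
Take the shift system of Proposition \ref{prop:shift} and keep $t$ of its $2^c$ values of $s$. By Proposition \ref{prop:code}, the resulting code has availability $t$ with access $r$, and
\begin{equation}\label{eq:general}
\frac kn>1-\frac1b-\frac{(1+\eta)(b-1)}{r}.
\end{equation}
Choose $b=\lceil\sqrt r\rceil$ and $\eta=1/(2r)$. Then $(b-1)^2\le r-1$ and $(1+\eta)^2(r-1)\le r$, so $(1+\eta)(b-1)\le\sqrt r$. Since also $1/b\le1/\sqrt r$, the right side of (\ref{eq:general}) is at least $1-2/\sqrt r$.

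For fixed $r$ we have $K=O(t^2)$, so $p=O(\log^2t)$ in (\ref{eq:size}) and $\log|A|=O(\log^5t\,\log\log t)$. The bounds on $n$ and $\alpha$ follow from (\ref{eq:nalpha}).
\end{IEEEproof}

The minimum distance can be added at the same cost as in an MDS code.

\begin{corollary}\label{cor:dist}
With $r,t,q,n,\alpha$ as in Theorem \ref{thm:main} and any integer $1\le d\le(1-2/\sqrt r)n$, there is an $[n,k;\alpha]_q$ code that has availability $t$ with access $r$, minimum distance at least $d$, and
\begin{equation*}
n\le d+k-1+\frac{2n}{\sqrt r}.
\end{equation*}
\end{corollary}

\begin{IEEEproof}
In (\ref{eq:size}) we have $p\ge12r\lceil\log_2K\rceil$, so $|A|\ge2^p\ge\max\{b,K,10\}$. Hence $n\le|A|^3\le2^{|A|}\le q^\alpha$. Identify $\F_q^\alpha$ with $\F_{q^\alpha}$, and intersect $\mathcal C$ with a Reed--Solomon code of length $n$ and distance $d$ over this field. The dimension over $\F_q$ drops by at most $(d-1)\alpha$, and the repair property passes to the subcode.
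\end{IEEEproof}

We now compare with codes that read whole nodes. By (\ref{eq:wz}), such linear codes lose about $k/r$ or more against the Singleton bound, and by (\ref{eq:tbf}) their rate tends to $0$ as $t$ grows if all symbols have availability $t$. In Corollary \ref{cor:dist} the loss is at most $2n/\sqrt r$ for every $t$. The difference is already visible for very small access.

\begin{example}
Take $r=3$, $b=2$ and $\eta=1/14$. By (\ref{eq:general}) there are binary array codes of rate greater than $1/7$ that have availability $t$ with access $3$, for every $t$. If three whole nodes are read instead, then (\ref{eq:tbf}) forces the rate below $1/7$ for all $t\ge343$.
\end{example}

The saving comes from reusing reads. A single symbol is recovered from $(b-1)(K-1)$ others, a number that grows with $t$. But the $\alpha$ recoveries within one node overlap so heavily that only $r\alpha$ distinct symbols are read, and each helper reads just a fraction $1/|A|$ of its content.

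\section{Codes with Almost Linear Availability}\label{sec:linear}

In Theorem \ref{thm:main} the availability is much smaller than the length. We now make it almost linear in the length, at the price of polylogarithmic access.

\begin{theorem}\label{thm:linear}
Let $\varepsilon,\beta\in(0,1)$ be fixed. For infinitely many $n$ there is an explicit array code of length $n$ and rate at least $1-\varepsilon$ that has availability $t\ge n^{1-\beta}$ with access $r=O((\log n)^{1+4/\beta})$. Its repair sets have at most $n^\beta$ nodes, its field size is polylogarithmic in $n$, and $\log\alpha\le(\log n)^{5+o(1)}$.
\end{theorem}

\begin{IEEEproof}
We first show that a multiplicity code can be repaired from few linear functions of the helpers' contents. We then use a shift system inside each node to obtain these functions with few reads.

\emph{Step 1: The base code.} Let $m$ be large, let $\sigma=\lceil3m^2/\varepsilon\rceil$, and let $q$ be a prime with $\sigma^{2/\beta}\le q\le2\sigma^{2/\beta}$. The nodes are the $n=q^m$ points of $\F_q^m$. A message is a polynomial $f\in\F_q[z_1,\dots,z_m]$ of degree less than $\sigma(q-1)$. For a point $y$ write
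\begin{equation*}
f(y+z)=\sum_{j\ge0}f_{y,j}(z),
\end{equation*}
where $f_{y,j}$ is homogeneous of degree $j$. Node $y$ stores the $\alpha_0=\binom{m+\sigma-1}{m}$ coefficients of $f_{y,0},\dots,f_{y,\sigma-1}$.

The multiplicities of a nonzero polynomial of degree $e$ at the points of $\F_q^m$ sum to at most $eq^{m-1}$ \cite{DKSS}. Since $e<\sigma q$, the encoding is injective. The rate is therefore
\begin{equation*}
\frac{\binom{m+\sigma(q-1)-1}{m}}{q^m\alpha_0}\ge\Big(\frac{\sigma(q-1)}{q(\sigma+m)}\Big)^m\ge1-\frac mq-\frac{m^2}{\sigma}\ge1-\frac{2\varepsilon}3 .
\end{equation*}

\emph{Step 2: The repair sets.} Let $W$ be the set of $w\in\Z_{\ge0}^{m-1}$ with $\sum_iw_i<\sigma$. Then $|W|=m\alpha_0/(m+\sigma-1)$, so $\sigma|W|\le m\alpha_0$. A polynomial of degree less than $\sigma$ in $m-1$ variables over $\F_q$ is determined by its values on $W$. Indeed, the polynomials $\prod_i\binom{z_i}{w_i}$, $w\in W$, form a basis of this space, and their evaluation matrix on $W$ is unitriangular. The same then holds for every translate of $W$.

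For $o\in\{0,\dots,\lfloor q/\sigma\rfloor-1\}^{m-1}$ and a node $y$, let
\begin{equation*}
V_o=\{(1,\sigma o+w):w\in W\}\subseteq\F_q^m,\qquad R_o=\{y+xv: v\in V_o,\ x\in\F_q\setminus\{0\}\}.
\end{equation*}
The sets $V_o$ are pairwise disjoint, and $xv$ determines $x$ and $v$. Hence the sets $R_o$ are pairwise disjoint and avoid $y$. As $\sigma\le q^{\beta/2}$, for large $m$ we have
\begin{equation*}
t=\lfloor q/\sigma\rfloor^{m-1}\ge n^{1-\beta},\qquad|R_o|\le q\sigma^{m-1}\le n^\beta .
\end{equation*}

For $v\in V_o$ put $h_v(x)=f(y+xv)$. Its Taylor coefficients at $x_0\in\F_q$ are the values $f_{y+x_0v,j}(v)$. Those with $j<\sigma$ and $x_0\ne0$ determine $h_v$, because $\deg h_v<\sigma(q-1)$. From $h_v$ we obtain $f_{y,j}(v)$ for all $j<\sigma$. These values, for all $v\in V_o$, determine $f_{y,j}(1,z_2,\dots,z_m)$ by interpolation, and hence $f_{y,j}$ by homogeneity.

So node $y$ is a linear function of $(q-1)\sigma|W|\le qm\alpha_0$ values. Each value is obtained by applying to one node of $R_o$ one of $K=\sigma q^{m-1}$ fixed linear forms $\phi_1,\dots,\phi_K$ on $\F_q^{\alpha_0}$. There is one form for each $j<\sigma$ and each $v$ with $v_1=1$.

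\emph{Step 3: Reading the linear forms.} Choose $D=4^c$ with $\varepsilon\alpha_0/12<D\le\varepsilon\alpha_0/3$. Take a $(K,D,2^c,1)$ shift system from Proposition \ref{prop:shift}, and write $S_g=S_{g,1}$ and $T_g=T_{g,1}$. Encode $|A|$ independent messages, indexed by $a\in A$, with the base code. Node $y$ stores its $|A|$ vectors $C_y(a)\in\F_q^{\alpha_0}$, together with the symbols
\begin{equation*}
P_y(u,a)=\sum_{g=1}^K\phi_g\big(C_y(a+w_{g,u})\big),\qquad u\in[D],\ a\in A .
\end{equation*}
Thus $\alpha=(\alpha_0+D)|A|$, and the rate is at least $(1-2\varepsilon/3)/(1+\varepsilon/3)\ge1-\varepsilon$.

Fix a helper $y'$ and an index $g$. Read $P_{y'}(u,a)$ for all $u\in[D]$ and $a\in S_g$, and read $C_{y'}(a)$ for all $a\in T_g$. By (S2), all terms of these sums with index other than $g$ can be subtracted. By (S1), the remaining terms are the values $\phi_g(C_{y'}(a))$ for all $a\in A$. By (S1) and (S3), the number of symbols read is at most
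\begin{equation*}
|A|+\frac{2\alpha_0|A|}{D}\le\frac{25|A|}{\varepsilon}.
\end{equation*}

Doing this for each of the at most $qm\alpha_0$ values of Step 2 yields all the vectors $C_y(a)$, from which the symbols $P_y(u,a)$ are recomputed. The access is at most $25qm/\varepsilon$. Since $m\le\log_2n$ and $q=O(m^{4/\beta})$, this is $O((\log n)^{1+4/\beta})$. Finally $K\le n$ and $D\le\alpha_0\le\sigma^m\le n$, so (\ref{eq:size}) gives the bound on $\alpha$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The number of nodes contacted in a repair and the amount of data read from them behave very differently under an availability requirement. At a fixed rate the first must grow with $t$, whereas the second can stay constant, for all nodes and with nearly optimal minimum distance. At rate $1-\varepsilon$, the least access that suffices for every $t$ lies between orders $1/\varepsilon$ and $1/\varepsilon^2$. It remains open to find the right order, and to decide whether constant access is possible when the length is polynomial in $t$. Whether constant rate is possible when only polylogarithmically many nodes are contacted is the well-known problem on locally correctable codes, which our results do not settle.

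\section*{Appendix}

\begin{proposition}\label{prop:shift}
Let $K\ge2$ and $c\ge1$ be integers, let $0<\eta\le1$, and put $\lambda=\lceil\log_2K\rceil$. There is an explicit $(K,4^c,2^c,\eta)$ shift system with $|A|=(4p)^{cp^2}$, where $p$ is a prime with $6c\lambda/\eta\le p\le12c\lambda/\eta$.
\end{proposition}

\begin{IEEEproof}
The prime exists by Bertrand's postulate. Choose $K$ distinct polynomials of degree at most $\lambda$ over $\F_p$, which is possible since $p^{\lambda+1}\ge K$. Let $J_1,\dots,J_K\subseteq\F_p^2$ be their graphs. Then
\begin{equation*}
|J_g|=p,\qquad|J_g\cap J_{g'}|\le\lambda\quad\text{for }g\ne g'.
\end{equation*}
Let $A_0$ be the additive group of functions $\F_p^2\to\Z_{4p}$, and let $y_g\in A_0$ be the indicator function of $J_g$. Define the surjective homomorphisms
\begin{equation*}
\pi_g:A_0\to\Z_{4p},\qquad\pi_g(x)=\sum_{z\in J_g}x(z).
\end{equation*}
We have $\pi_g(y_g)=p$, and $\pi_g(y_{g'})\in\{0,\dots,\lambda\}$ for $g'\ne g$.

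Put $A=A_0^c$, so that $|A|=(4p)^{cp^2}$. Index the shifts by $u\in\{0,1,2,3\}^c$ and the sets by $s\in\{0,1\}^c$. With intervals denoting sets of consecutive residues modulo $4p$, define
\begin{align*}
w_{g,u}&=(u_1y_g,\dots,u_cy_g),\\
S_{g,s}&=\{x\in A:\pi_g(x_i)\in[2s_ip,\ 2s_ip+p)\text{ for all }i\in[c]\},\\
T_{g,s}&=\{x\in A:\pi_g(x_i)\in[2s_ip,\ 2s_ip+p+3\lambda)\text{ for all }i\in[c]\}.
\end{align*}

Adding $w_{g,u}$ increases $\pi_g(x_i)$ by $u_ip$. The four translates of an interval of length $p$ by $0,p,2p,3p$ partition $\Z_{4p}$, which proves (S1).

For $g'\ne g$, adding $w_{g',u}$ increases $\pi_g(x_i)$ by an integer between $0$ and $3\lambda$, which proves (S2).

Since $\pi_g$ is a surjective homomorphism and $3c\lambda/p\le\eta/2$,
\begin{equation*}
\frac{|T_{g,s}|}{|A|}=\Big(\frac{p+3\lambda}{4p}\Big)^c\le\frac{e^{\eta/2}}{4^c}\le\frac{1+\eta}{4^c},
\end{equation*}
which proves (S3).

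Finally $3\lambda\le p$, so the intervals $[0,p+3\lambda)$ and $[2p,3p+3\lambda)$ are disjoint in $\Z_{4p}$. This proves (S4).
\end{IEEEproof}

\end{document}
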